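\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Query--Round Tradeoff\\ for Learning Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of $n$ elements into at most $k$ sets is to be recovered by asking whether pairs of elements lie in the same set. Black, Mazumdar and Saha (COLT 2025) showed that deterministic algorithms with $r\le k-2$ rounds need $\Omega(\frac1r n^{1+\eps}k^{1-\eps})$ queries, where $\eps=\frac{1}{2^r-1}$, and that $8n^{1+\eps}k^{1-\eps}$ queries suffice. We give a short, self-contained proof of both bounds. The lower bound follows one number: how many elements have never received a ``yes''. A greedy coloring shows that this number, suitably rescaled, can be kept from falling below its square in each round, while correctness forces it to be small at the end.

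The same proof removes the factor $1/r$ whenever $k\ge 2r+2$. With a small change to the algorithm, it determines the query complexity up to an absolute constant for all $n$, $k$ and $r$.
\end{abstract}

\section{Introduction}

Let $\cP$ be a hidden partition of an $n$-element universe $U$. We are promised that $\cP$ is a \emph{$k$-partition}, meaning that its number of sets $|\cP|$ is at most $k$. A \emph{same-set query} names two elements and is answered ``yes'' if they lie in one set of $\cP$, and ``no'' otherwise. The goal is to determine $\cP$. This is a standard model for clustering and entity resolution with human feedback. There it matters how many batches of questions are sent out, as well as how many questions. An \emph{$r$-round} algorithm submits at most $r$ batches, each chosen using the answers to the earlier ones.

\paragraph{The tradeoff between queries and rounds.}
Querying one element, a \emph{pivot}, against all the others reveals its set. Hence $k-1$ rounds and $nk$ queries suffice \cite{RS07}, and $\Omega(nk)$ queries are necessary with any number of rounds \cite{DKMR14,LM22}. Black, Mazumdar and Saha \cite{BMS25} found the cost of having fewer rounds. Their main theorem determines the deterministic query complexity up to a factor $O(r)$. Most of the work is in the lower bound, which uses Tur\'an's theorem, an iterated form of it, a carving lemma, an inductive construction of families of independent sets with prescribed sizes, and a separate argument for the last round.

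\paragraph{A simpler argument.}
We keep the basic move of their adversary, which is to place elements that have received only ``no'' answers into new sets. The simplification is that nothing about these elements needs to be carried from one round to the next except their number. There is then no family of independent sets to maintain and no sequence of sizes to prescribe. One greedy coloring replaces the repeated use of Tur\'an's theorem, and the last round is handled like every other round. The only further ingredient is the classical $\Omega(nk)$ bound, which we reprove in a paragraph.

\paragraph{Organization.}
Section~\ref{sec:results} states the results. Section~\ref{sec:LB} contains the lower bound and Section~\ref{sec:UB} the algorithm. Section~\ref{sec:tight} is a refinement that is not needed for the theorem of \cite{BMS25}. No proof relies on an outside result.

\subsection{Results}\label{sec:results}

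Let $Q(n,k,r)$ be the least worst-case number of same-set queries made by a deterministic $r$-round algorithm that learns every $k$-partition of $n$ elements. Throughout, $\eps:=\frac1{2^r-1}$. The next two statements give Theorems~1.1 and~1.2 of \cite{BMS25}, the second in a stronger form.

\begin{theorem}[Upper bound]\label{thm:UB}
For all $n,k,r\ge1$, we have $Q(n,k,r)\le 8n^{1+\eps}k^{1-\eps}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:LB}
For all $r\ge1$ and $r+2\le k\le n$,
\[
Q(n,k,r)\ \ge\ \frac1{48}\Big(1-\frac{r+1}{k}\Big)\,n^{1+\eps}k^{1-\eps}\ \ge\ \frac{1}{144\,r}\,n^{1+\eps}k^{1-\eps}.
\]
\end{theorem}

The hypothesis $k\ge r+2$ is also made in \cite{BMS25}, where it appears at the start of the proof. It cannot be dropped, since for fixed $k\le r+1$ the pivot algorithm uses $O(n)$ queries.

For $k\ge2r+2$ the two theorems match up to an absolute constant. The remaining cases are settled by combining the algorithm with pivots.

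\begin{theorem}[All parameters]\label{thm:tight}
Let $r\ge1$ and $2\le k\le n$, and put $h:=\max(k-r-1,0)$. Then, with absolute implied constants,
\[
Q(n,k,r)=\Theta\big(nk+nh\,(n/k)^{\eps}\big).
\]
\end{theorem}

In particular, the factor $1/r$ has the right order when $k=r+2$ and $n$ is large in terms of $r$.

\subsection{Additional Related Work}

Adversaries under which a set of candidates shrinks by repeated squaring go back to Valiant's lower bound for finding a maximum in parallel \cite{Val75}. The exponent $1+\frac{1}{2^r-1}$ arises for that problem as well \cite{HH80}. Devanny, Goodrich and Jetviroj \cite{DGJ16} studied partition learning in Valiant's model. They merge solved blocks through representatives, as do \cite{BMS25} and our Section~\ref{sec:UB}, and their lower bounds recolor elements of low degree. Liu and Mukherjee \cite{LM22} proved the exact adaptive bound $(k-1)n-\binom k2$. Our warm-up is a version of the low-degree adversary in their appendix. The estimate we use for the sum of the colors in a greedy coloring is folklore.

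Chakrabarty, Dudeja and Saulpic \cite{CDS26} showed that the restriction to deterministic algorithms is essential: with randomness, three rounds and $O(nk\log n)$ queries suffice, although two rounds still require $\Omega(n^{4/3}k^{2/3})$. The paper \cite{BMS25} also has results on queries to larger subsets, which we do not treat.

\section{Lower Bound for Pair Queries}\label{sec:LB}

Fix $2\le k\le n$ and a deterministic $r$-round algorithm $\cA$ that learns every $k$-partition with at most $q$ queries. We regard the queries within a round as being answered in a fixed order. At any moment of a run, the \emph{partners} of an element are the elements it has been queried with so far. An element is \emph{lonely} if none of its partners is in its own set, that is, if it has never received a ``yes''.

\begin{observation}[Lonely elements can be moved]\label{obs:move}
Pause the run of $\cA$ on a $k$-partition $\cP$. Form a $k$-partition $\cP'$ by moving some lonely elements to old or new sets, so that no moved element shares a set with one of its partners. Then the runs on $\cP$ and $\cP'$ are identical up to the pause.
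\end{observation}

\begin{proof}
A past query containing a moved element is answered ``no'' under both partitions. The other queries are unaffected, and $\cA$ is deterministic.
\end{proof}

\begin{claim}[Few elements end lonely]\label{clm:end}
If $|\cP|<k$, then at most $|\cP|$ elements are lonely at the end of the run on $\cP$.
\end{claim}

\begin{proof}
Moving a lonely element to a set of its own gives a $k$-partition with the same run, and hence the same output. Since $\cA$ is correct, that element was already a singleton of $\cP$.
\end{proof}

\paragraph{Warm-up: the $\Omega(nk)$ bound.}
Let $j:=\lfloor k/2\rfloor$. Starting from $\{U\}$, we maintain a partition into $j$ possibly empty sets on which every element with fewer than $j$ partners is lonely. Consider the next query $\{u,v\}$. If one of its elements, say $u$, has fewer than $j$ partners even when $v$ is counted, put $u$ in a set containing none of them. The earlier answers stand by Observation~\ref{obs:move}, and the new answer is ``no''. Otherwise $u$ and $v$ both have at least $j$ partners after this query, and we change nothing. In both cases the invariant is preserved. By Claim~\ref{clm:end}, at least $n-j\ge n/2$ elements are not lonely at the end, and each of them has at least $j$ partners. Therefore
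\begin{equation}\label{eq:nk}
4q\ \ge\ n\lfloor k/2\rfloor .
\end{equation}

\subsection{Proof Overview}

All $n$ elements start out lonely. If $m$ are lonely before a round, we show that by opening $\ell$ new sets we can keep $\Omega(\ell m^2/q)$ of them lonely after it. After rescaling, this is the recurrence $x\mapsto x^2$. By Claim~\ref{clm:end}, $r$ squarings must bring the count from $n$ to below $k$, and this bounds $q$ from below. A loss in an early round is squared more often than a loss in a late one, so we open about half of the available sets in the first round, a quarter in the second, and so on.

\subsection{Proof of Theorem~\ref{thm:LB}}

\begin{lemma}[Squaring Lemma]\label{lem:square}
Let $1\le t\le r$ and $1\le\ell\le k/2$ be integers, and let $|\cP|+\ell\le k$. Suppose that $m\ge1$ elements are lonely after $t-1$ rounds on $\cP$. Then there is a partition $\cP'$ with $|\cP'|\le|\cP|+\ell$ on which at least $\ell m^2/(12q)$ elements are lonely after $t$ rounds.
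\end{lemma}

\begin{proof}
Form a graph on the $m$ lonely elements by joining the pairs queried in rounds $1,\dots,t$ of the run on $\cP$. Color it greedily: each vertex in turn takes the least color in $\{0,1,2,\dots\}$ not held by an earlier neighbor. A vertex of color $i$ has at least $i$ earlier neighbors, so the colors of the vertices sum to at most $q$. Hence at least $m/2$ vertices have color at most $2q/m$.

By \eqref{eq:nk} we have $1\le\ell\le4q/m$, so these vertices form at most $2q/m+1\le 6q/m$ color classes. Choose the $\ell$ largest of these classes, or all of them if there are fewer than $\ell$. Together they contain at least
\[
\frac{\ell}{6q/m}\cdot\frac m2=\frac{\ell m^2}{12q}
\]
elements. Obtain $\cP'$ from $\cP$ by moving each chosen class to a new set of its own. No pair queried in rounds $1,\dots,t$ on $\cP$ lies inside a new set. By Observation~\ref{obs:move} the first $t-1$ rounds are unchanged, so $\cA$ also asks the same queries in round $t$. Thus the moved elements are lonely after $t$ rounds on $\cP'$.
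\end{proof}

Now let $h:=k-r-1\ge1$, and put $\ell_t:=\lceil h/2^t\rceil$ for $t=1,\dots,r$. Then $1\le\ell_t\le k/2$ and $\sum_t\ell_t<h+r=k-1$. We may therefore start from $\cP_0:=\{U\}$ and apply Lemma~\ref{lem:square} with $\ell=\ell_t$ for $t=1,\dots,r$. This gives partitions $\cP_1,\dots,\cP_r$, each with fewer than $k$ sets. Let $m_t$ be the number of elements that are lonely after $t$ rounds on $\cP_t$. By the lemma and Claim~\ref{clm:end},
\[
m_0=n,\qquad m_t\ \ge\ \frac{h\,m_{t-1}^2}{12\cdot2^t q},\qquad m_r<k .
\]
In terms of $x_t:=\dfrac{h\,m_t}{48\cdot 2^t q}$, the middle inequality reads $x_t\ge x_{t-1}^2$. Hence
\[
\Big(\frac{hn}{48q}\Big)^{2^r-1}=x_0^{2^r-1}\ \le\ \frac{x_r}{x_0}=\frac{m_r}{2^r n}\ \le\ \frac kn ,
\]
which gives $q\ge\frac1{48}\,nh\,(n/k)^{\eps}$. This is the first inequality of Theorem~\ref{thm:LB}. The second holds because $1-\frac{r+1}k\ge\frac1{r+2}\ge\frac1{3r}$. \qed

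\section{Low-Round Algorithm using Pair Queries}\label{sec:UB}

As in \cite{DGJ16,BMS25}, we learn the partition on small blocks and merge blocks by comparing their representatives. Fixing all block sizes in advance reduces the analysis to one geometric series.

We may assume $k\le n$, since otherwise we can replace $k$ by $n$. Let $U=\{1,\dots,n\}$ and put
\[
\lambda:=\lceil (n/k)^{\eps}\rceil\le2(n/k)^\eps,\qquad b_t:=2^t\lambda^{2^t-1}k .
\]
Then $b_0=k$, $b_r\ge n$, and $b_{t-1}$ divides $b_t$. Cut $U$ into consecutive intervals of length $b_t$, the last possibly shorter, and call these the \emph{$t$-blocks}. Each $t$-block is a union of at most $b_t/b_{t-1}$ of the $(t-1)$-blocks.

\begin{algorithm}[ht]
\caption{$\mathsf{MergeBlocks}(U,k,r)$}\label{alg:merge}
Make every element a representative of its $0$-block\;
\For{$t=1,\dots,r$}{
For all $t$-blocks $B$ in parallel, \textbf{query} all pairs among the representatives of the $(t-1)$-blocks contained in $B$, and deduce the restriction of $\cP$ to $B$\;
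\lIf{$b_t\ge n$}{\textbf{return} $\cP$}
For each $t$-block, choose one representative from each set of its restricted partition\;
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
When round $t$ begins, we know for every element a representative of its $(t-1)$-block that lies in the same set. The queries of round $t$ therefore determine $\cP$ on each $t$-block. Since $b_r\ge n$, Algorithm~\ref{alg:merge} returns $\cP$ within $r$ rounds.

Every block has at most $k$ representatives. If round $t$ takes place, then $b_{t-1}\le n$, so the round involves at most $k\lceil n/b_{t-1}\rceil\le 2nk/b_{t-1}$ representatives. Each is queried with fewer than $kb_t/b_{t-1}$ others. The number of queries in the round is thus at most
\[
\frac12\cdot\frac{2nk}{b_{t-1}}\cdot\frac{kb_t}{b_{t-1}}=\frac{4\lambda nk}{2^t}.
\]
Summing over $t\ge1$ gives at most $4\lambda nk\le8n^{1+\eps}k^{1-\eps}$ queries.
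\end{proof}

\subsection{Adding Pivots: Proof of Theorem~\ref{thm:tight}}\label{sec:tight}

The lower bound follows from \eqref{eq:nk} and Theorem~\ref{thm:LB}. For the upper bound, call a set of $\cP$ \emph{finished} once one of its elements has served as a pivot, so that all its members are known. Pivots will always come from distinct unfinished sets, so they cost at most $nk$ queries in total. We stop if every set is finished. We also stop if $k-1$ sets are finished, because any remaining elements then form a single set. If $h=0$, then $r\ge k-1$ and one pivot per round suffices.

Suppose $h\ge1$. Run Algorithm~\ref{alg:merge} with $h$ in place of $k$, add one pivot to each round, and keep representatives only for unfinished sets. As long as every block begins each round with at most $h$ representatives, the preceding analysis applies. If this remains so throughout, we learn $\cP$.

Otherwise, consider the first round that some block begins with more than $h$ representatives. It is not round~$1$, so these representatives lie in distinct unfinished sets. Make no further block queries. Use $h+1$ of these representatives as the pivots of this round, and use one pivot in each later round. Unless we stop earlier, the $r$ rounds finish $(r-1)+(h+1)=k-1$ sets, so again we learn $\cP$.

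In either case there are at most $8nh(n/h)^\eps$ block queries. Since $k/h\le r+2\le3^{1/\eps}$, the total number of queries is at most $nk+24\,nh\,(n/k)^\eps$. \qed

\end{document}
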